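\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

\title{Near-Optimal Space for Fair Clustering in Sliding Windows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\allowdisplaybreaks

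\begin{abstract}
We study the space complexity of proportionally fair $(k,z)$-clustering over a
sliding window. Cohen-Addad, Jiang, Yang, Zhang and Zhou showed how to maintain
$(1+\eps)$-approximate centers, with the fairness constraints relaxed by a factor
$1\pm\eps$, in space $L\cdot\poly(kd/\eps)$ up to logarithms. Here $L$ is the
number of combinations of groups that occur. We show that the right leading term
is $k^2L/\eps$. Our algorithm stores $\tO(k^2L/\eps)$ points in any dimension once
$k\ge\eps^{-z-1}$, and $\Omega(k^2L/\eps)$ bits are necessary even on the line and
even if only centers are reported.

If points may be split between clusters, the space becomes linear in $k$. For
$k$-median with $\ell$ groups we maintain a coreset of size
$\tO\big(kL/\eps+k\ell/\eps^{2}+k\eps^{-2}\min\{\sqrt d,\sqrt k,1/\eps\}\big)$,
and there is a similar bound for every $z$. We prove that the first two terms are
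necessary. The third is the size of an optimal offline capacitated coreset in high
dimension, which earlier constructions multiply by $L$.
\end{abstract}

\section{Introduction}

In $(k,z)$-clustering we split a set of points in $\R^d$ into $k$ clusters and
choose a center for each, so as to minimize the sum of the $z$-th powers of the
distances from the points to their centers. The cases $z=1$ and $z=2$ are
$k$-median and $k$-means. Throughout, $z\ge1$ is a constant.

\textbf{Fair clustering.}
When the points describe people, one may want every cluster to reflect the
population~\cite{CKLV17,BCFN19}. There are $\ell$ groups, which may overlap, and
a clustering is \emph{$(\alpha,\beta)$-fair} if group $j$ makes up a fraction
between $\alpha_j$ and $\beta_j$ of every nonempty cluster. The \emph{type} of a
point is the set of groups that contain it. We write $L\le2^\ell$ for the number of
types that occur.

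\textbf{The sliding window model.}
Points of $[\Delta]^d$ arrive one by one, and only the latest $m$ of them
count~\cite{DGIM02}. Fair clustering in this model was first studied by
Cohen-Addad, Jiang, Yang, Zhang and Zhou~\cite{CJYZZ25}. They proved that
estimating the exactly fair optimum takes linear space, and so they relaxed the
constraints. Call a tuple of $k$ centers an \emph{$(\eps,\eta)$-solution} if the
window has a $((1-\eta)\alpha,(1+\eta)\beta)$-fair partition whose cost with these
centers is at most $1+\eps$ times the $(\alpha,\beta)$-fair optimum. Their main
algorithm maintains an $(\eps,\eps)$-solution in space
$L\cdot\poly(kd\eps^{-1}\log(m\Delta))$. The polynomial is not stated. As we read
the proof, the space is at least $Lk^4d\,\eps^{-2z-2}$.

\subsection{Our Results}

We address the question that this leaves open:
\begin{quote}
How much space does fair clustering in a sliding window really need?
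\end{quote}
The lower bound of~\cite{CJYZZ25} does not apply to the task above, because all of
its hard instances have the same optimal centers. Our first result does apply to it.

\begin{theorem}\label{thm:lb}
Let $k\ge6$, $\ell,L\ge3$ and $0<\eta\le1/100$, and let $m$ and $\Delta$ exceed a
suitable polynomial in $kL/\eta$. Consider an algorithm that returns a
$(1/100,\eta)$-solution with probability at least $2/3$ on streams in $[\Delta]$
with at most $\ell$ groups and $L$ types. It must use
$\Omega(k^2\min\{\ell,L\}/\eta)$ bits, even if the groups are disjoint. If groups
may overlap and $\ell\ge\log_2L+2\log_2(1/\eta)$, it must use $\Omega(k^2L/\eta)$ bits.
\end{theorem}

The quadratic term has a simple source. The points of one type at one location may
have to be shared among $\Theta(k)$ clusters, each of which takes $\Theta(1/\eta)$
of them and cannot tolerate an error of one point. So counts as large as $k/\eta$
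must be known exactly, at each of $\Theta(k)$ locations and for each type. The
proof is in Appendix~\ref{app:lb}.

Our second result is a matching algorithm. The notation $\tO$ hides factors
polylogarithmic in $k,d,m,\Delta,1/\eps,1/\eta$ and $1/\delta$, where $\delta$ is the
failure probability. Put
\begin{equation}\label{eq:T}
\sT(h)=k\,\eps^{-\max\{2,z\}}\Big(h+\min\{d,k,\eps^{-2}\}^{\min\{1,z/2\}}\Big).
\end{equation}

\begin{theorem}\label{thm:main}
For $0<\eta\le\eps\le1/2$, there is a sliding-window algorithm that stores
\[
\tO\big(k^2L/\eta+\sT(L)\big)
\]
points and, at any given time, returns an $(\eps,\eta)$-solution with probability at
least $1-\delta$.
\end{theorem}

If $\eps$ is constant, or if $k\ge\eps^{-z-1}$, the bound is $\tO(k^2L/\eta)$ in
every dimension. It then matches Theorem~\ref{thm:lb} in $k$, $L$ and $\eta$
simultaneously.

One factor $k$ disappears if points may be split between clusters, as is usual for
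coresets. An $(\eps,\eta)$-coreset (Definition~\ref{def:coreset}) can imitate every
fractional assignment to every set of centers. It preserves the cost up to
$e^{\eps}$ and the weight of each group in each cluster up to $e^{\pm\eta}$, so it
serves all $(\alpha,\beta)$ at once.

\begin{theorem}\label{thm:coreset}
For $0<\eta\le\eps\le1/2$, there is a sliding-window algorithm that stores
\[
\tO\big(kL/\eta+\sT(\min\{\ell,L\})\big)
\]
points and, at any given time, returns an $(\eps,\eta)$-coreset of the window with
probability at least $1-\delta$. Each update takes polynomial time.
\end{theorem}

For $\eta=\eps$, the bounds for $k$-median and $k$-means are
\[
\tO\Big(\frac{kL}{\eps}+\frac{k}{\eps^2}\big(\ell+\min\{\sqrt d,\sqrt k,\eps^{-1}\}\big)\Big)
\quad\text{and}\quad
\tO\Big(\frac{kL}{\eps}+\frac{k}{\eps^2}\big(\ell+\min\{d,k,\eps^{-2}\}\big)\Big).
\]
The parameter $L$, which can be exponential in $\ell$, no longer multiplies the
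geometric term. To our knowledge this is new even offline, where we get size
$\tO(kL+\sT(\min\{\ell,L\}))$ with no violation (Corollary~\ref{cor:offline}). The
terms that involve the groups cannot be improved.

\begin{theorem}\label{thm:lbcoreset}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $k,\ell\ge2$, $2\le L\le\binom{\ell}{\lfloor\ell/2\rfloor}$, $\eta\le1/4$,
$\Delta\ge k$ and $m\ge kL/\eta$. For any finite $\eps$, maintaining an
$(\eps,\eta)$-coreset of the window with probability $2/3$ takes $\Omega(kL/\eta)$ bits.
\item Let $\eps$ be small enough, and let $k$ and $d$ be at least a suitable multiple of
$\log(1/\eps)$. There is a point set with $\ell$ disjoint groups all of whose
$(\eps,\eps)$-coresets have at least $k\ell\eps^{-\max\{2,z\}}/\polylog(1/\eps)$ points.
\end{enumerate}
\end{theorem}

The remaining term of~\eqref{eq:T} is at most $k\eps^{-z-2}$. For $k\ge\eps^{-z-2}$
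and large $d$, even unconstrained coresets need that many points~\cite{HLW24}. For
$z\in\{1,2\}$, large $d$ and all $k\ge2$, the term equals the optimal size of a
coreset that preserves cluster sizes exactly~\cite{PSS26}.

\textbf{What is not tight.}
Our upper bounds count points, each with its coordinates, type, weight and arrival
time, whereas the streaming lower bounds count bits. For $k<\eps^{-z-1}$ we do not
know whether the term $\sT(L)$ is needed just to report centers. For
$k<\eps^{-z-2}$ we do not prove that the last term of~\eqref{eq:T} remains necessary
once the slack $\eta$ is allowed. As in~\cite{CJYZZ25}, extracting near-optimal
centers from the stored points takes exponential time. We report no experiments.

\subsection{Related Work}

\textbf{Fairness and coresets.}
Coresets for fair clustering were introduced in~\cite{SSS19,HJV19}. The standard
approach~\cite{HJV19,BFS21,BCJ+22,HLLW25} builds one capacitated coreset for each
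type, which multiplies the size by $L$. Prabhu, Schwiegelshohn, Shyam and
Waingarten~\cite{PSSW26} obtained capacitated coresets of size nearly linear in $k$
by proving concentration for the dual of the assignment problem, after subtracting a
reference value in each cluster. Prabhu, Schwiegelshohn and Shyam~\cite{PSS26} then
found the optimal sizes, $\widetilde\Theta(k\eps^{-2}\min\{\sqrt k,\eps^{-1}\})$ for
$k$-median and $\widetilde\Theta(k\eps^{-2}\min\{k,\eps^{-2}\})$ for $k$-means. Both
papers are offline.

We use the same dual viewpoint, together with the rings of Chen~\cite{Chen09} and
chaining over nets of centers in the style of~\cite{CLSS22,HLW24}. We claim no
novelty for the offline case with a single group. The new elements of our upper
bound are a dual with one price per center and \emph{group} rather than per type, a
sampling scheme that works for all windows at once, and the treatment of integrality.

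\textbf{Clustering in sliding windows.}
Without constraints, $\tO(k\eps^{-2-\max\{2,z\}})$ words suffice~\cite{WZZ23}. Like
that paper and~\cite{CJYZZ25}, we reduce to online coresets of the reversed stream,
an idea from~\cite{BDM+20}. Our blocks are a weighted version of the exponential
histograms of~\cite{DGIM02}. Some bound on the approximation ratio is needed in
Theorem~\ref{thm:lb}, since good unconstrained centers are always a constant-factor
approximation for the fair problem~\cite{BCFN19}.

\section{Preliminaries}

\textbf{Notation.}
A point carries a location in $[\Delta]^d$, a type and an arrival time, and points
with different arrival times are distinct. A weighted set $P$ has positive weights
$w_P$, and we drop the subscript when it is clear. Stream points have weight one.
Centers form a tuple $C=(c_1,\dots,c_k)\in(\R^d)^k$. We write $\OPT(P)$ for the
\emph{unconstrained} optimum. Constants in $O(\cdot)$ may depend on $z$.

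An \emph{assignment} of $P$ is a map $\sigma:P\times[k]\to\R_{\ge0}$ with
$\sum_i\sigma(p,i)=w(p)$ for all $p$. Its cost is
$\cost(\sigma,C)=\sum_{p,i}\sigma(p,i)\|p-c_i\|^z$, which is at least $\OPT(P)$. Its
\emph{group loads} are, for each $i$, the total weight sent to $c_i$ and the weight
of each group sent to $c_i$. Its \emph{type loads} are the weights of each type sent
to each center. An integer-valued assignment of an unweighted set is a partition.

\begin{definition}\label{def:coreset}
A weighted subset $S$ of $P$ is an \emph{$(\eps,\eta)$-coreset} of $P$ if the
following holds for every $C$. For every assignment $\sigma$ of either set, there is
an assignment $\sigma'$ of the other set such that
$\cost(\sigma',C)\le e^\eps\cost(\sigma,C)$ and each group load of $\sigma'$ is within
a factor $e^{\pm\eta}$ of that of $\sigma$. We call $S$ an \emph{integral}
$(\eps,\eta)$-coreset if all weights are integers and this holds with $\sigma$ and
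$\sigma'$ both integer-valued.
\end{definition}

Both notions compose. A union of $(\eps,\eta)$-coresets of disjoint sets is an
$(\eps,\eta)$-coreset of the union, and the parameters add when we take a coreset
of a coreset.

To handle both kinds of loads together, we use a \emph{feature vector}
$\phi(p)\in\{0,1\}^h$ that depends only on the type of $p$. \emph{Group features}
consist of a constant $1$ and the $\ell$ group indicators, so $h=\ell+1$. \emph{Type
features} are the indicators of the types, so $h\le L$. For
$\Gamma=(\Gamma_1,\dots,\Gamma_k)\in(\R^h)^k$, let $\cost(P,C,\Gamma)$ be the least
cost of an assignment with $\sum_p\sigma(p,i)\phi(p)=\Gamma_i$ for all $i$. Whether
such an assignment exists depends only on the total weight of each type. If it
does, linear programming duality gives
\begin{equation}\label{eq:dual}
\cost(P,C,\Gamma)=\max_{y\in(\R^h)^k}\ \sum_i\ip{y_i}{\Gamma_i}
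+\sum_{p\in P}w(p)\min_i\big(\|p-c_i\|^z-\ip{y_i}{\phi(p)}\big).
\end{equation}
With type features the primal is one transportation problem per type. It then has an
integer-valued optimum whenever the weights and $\Gamma$ are integers.

\section{Online Assignment-Preserving Coresets}\label{sec:online}

In this section $P=\{p_1,\dots,p_n\}$ is listed from newest to oldest, and has
integer weights with total at most $2m$. Put $P_s=\{p_1,\dots,p_s\}$. We say that $S$
is an \emph{online} coreset of $P$ if $S\cap P_s$ is a coreset of $P_s$ for every $s$.

\begin{lemma}\label{lem:online}
Let $0<\eta\le\eps\le1/2$. In polynomial time and linear space one can compute a
subset $S\subseteq P$, with integer weights and the same total weight as $P$, that
with probability $1-\delta$ is
\begin{enumerate}[label=(\roman*),nosep]
\item an online $(\eps,\eta)$-coreset of size $\tO(kL/\eta+\sT(\min\{\ell,L\}))$, or
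\item an online integral $(\eps,\eta)$-coreset of size $\tO(k^2L/\eta+\sT(L))$,
\end{enumerate}
whichever is requested. The size bounds hold with certainty.
\end{lemma}

\textbf{Algorithm for Lemma~\ref{lem:online}.}
The procedure \textsc{Reduce} has parameters $\eta_0\le1/4$ and $T$. Only its last
step is random.
\begin{enumerate}[leftmargin=*]
\item \emph{Epochs.} For each $s$, compute an $O(1)$-approximate unconstrained
solution $Q_s\subseteq P_s$ for $P_s$, for example by local search~\cite{GT08}. Let
$a_s$ be its cost, and let $a_0=0$. Start from $s=n$. Let $s'$ be the largest index
below $s$ with $a_{s'}\le a_s/2$, or let $s'=0$ if $a_s=0$. Declare
$P_s\setminus P_{s'}$ an \emph{epoch} with centers $Q_s$ and \emph{value} $a_s$, and
continue from $s'$ until no points remain.
\item \emph{Cells.} Let $q(p)$ be the center of $p$'s epoch that is nearest to $p$.
Let $r(p)$ be $\|p-q(p)\|$ rounded up to a power of two, with $r(p)=0$ if the distance
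is zero. A \emph{cell} is a maximal set of points with the same epoch, the same type,
the same $q$ and the same $r$.
\item \emph{Blocks.} Scan each cell from newest to oldest and cut it greedily into
maximal runs, called \emph{blocks}. A block $B$ with more than one point must satisfy
\begin{equation}\label{eq:block}
w(B)\le\eta_0\cdot w(\text{points of the cell newer than }B)
\qquad\text{and}\qquad w(B)\,r^z\le a/T,
\end{equation}
where $a$ is the value of the epoch.
\item \emph{Sampling.} Independently for each block $B$, pick a point $\pi_B\in B$
with probability proportional to its weight. Put $\pi_B$ in $S$ with weight $w(B)$.
\end{enumerate}

\textbf{Size.}
A nonzero $a_s$ lies between $1$ and $2m(\Delta\sqrt d)^z$, so there are $\tO(1)$
epochs and $\tO(kL)$ cells. Let $B,B'$ be consecutive blocks of a cell. By
maximality, $w(B)+w(B')$ violates one of the two bounds that~\eqref{eq:block} places
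on $w(B)$. If it violates the first, the scanned weight of the cell grows by a factor
$1+\eta_0$ over these two blocks. This happens $\tO(1/\eta_0)$ times per cell. The
second is violated at most $2^{z+1}T$ times per epoch, because
$\sum_pw(p)r(p)^z\le2^za$ over the epoch. Hence
\begin{equation}\label{eq:size}
|S|=\tO(kL/\eta_0+T).
\end{equation}

\textbf{A fixed window.}
Fix $s$ and put $S'=S\cap P_s$. Let $U$ be $2^{z+1}$ times the value of the epoch
containing $p_s$. That value is at most $2a_s$, and the values of newer epochs
decrease geometrically. Therefore
\begin{equation}\label{eq:U}
\sum_{p\in P_s}w(p)r(p)^z\le U=O(\OPT(P_s)),\qquad w(B)r^z\le U/T
\end{equation}
for every block $B$ with more than one point that meets $P_s$.

For a cell $R$ that meets $P_s$, let $\rho_R=w_S(R\cap S')/w_P(R\cap P_s)$. At most
one block of $R$ has points both inside and outside $P_s$, so~\eqref{eq:block} gives
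$|\rho_R-1|\le\eta_0$. Let $\hP$ be $P_s$ with the weights in each cell $R$ multiplied
by $\rho_R$. Then $\hP$ and $S'$ have the same weight in every cell, and so the same
vectors $\Gamma$ are feasible for both. The next lemma says that they also have nearly
the same cost when the loads are prescribed \emph{exactly}.

\begin{lemma}\label{lem:key}
Fix $s$, a feature map of dimension $h$, and $\eps_0=\Theta(\eps)$ with $\eps_0\le1$.
For a suitable $T=\tO(\sT(h))$, the following holds with probability at least
$1-\delta/n$. For all $C$, all feasible $\Gamma$, and $(X,Y)=(S',\hP)$ or $(\hP,S')$,
\[
\cost(X,C,\Gamma)\le(1+\eps_0)\cost(Y,C,\Gamma)+\eps_0U .
\]
\end{lemma}

The proof is in Appendix~\ref{app:key}. For integral coresets we also need to pass
between $P_s$ and $\hP$ while changing the loads only by integers.

\begin{lemma}\label{lem:shift}
Let $\sigma$ be an assignment of a set $R$ of weight $N$ and diameter at most $2r$.
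Let $\theta\le1/2$ and $|\rho-1|\le\theta/k$. Then $R$, with its weights multiplied by
$\rho$, has an assignment $\sigma'$ that sends the same total weight as $\sigma$ to
all centers but one. The weight at that center changes by $(\rho-1)N$, which is at
most a $\theta$ fraction of it. Moreover,
$\cost(\sigma',C)\le(1+O(\theta))\cost(\sigma,C)+O(\theta)Nr^z$.
\end{lemma}

\begin{proof}
Let $N_i=\sum_p\sigma(p,i)$. Obtain $(N'_i)$ by adding $(\rho-1)N$ to the largest
$N_i$, which is at least $N/k$. Then $D_i:=N_i'-(1-\theta)N_i$ lies in $[0,2\theta N_i]$.
Define
\[
\sigma'(p,i)=(1-\theta)\sigma(p,i)+D_i\,w(p)/N .
\]
This sums to $\rho w(p)$ over $i$ and to $N_i'$ over $p$. The second summand costs at most
\[
2\theta\sum_{p',i}\sigma(p',i)\max_{p\in R}\|p-c_i\|^z
\le2^z\theta\big(\cost(\sigma,C)+N(2r)^z\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:online}]
Let $\theta=c\eta$ and $\eps_0=c\eps$ for a small constant $c$. For (i), take
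$\eta_0=\theta/2$ and the feature map of smaller dimension. For (ii), take
$\eta_0=\theta/(2k)$ and type features. The sizes follow from~\eqref{eq:size}. With
probability $1-\delta$, Lemma~\ref{lem:key} holds for every $s$. Fix $s$ and $C$.

An assignment of $P_s$ can be turned into one of $\hP$, and conversely, cell by
cell. In case (i) we scale it by $\rho_R^{\pm1}$, and in case (ii) we apply
Lemma~\ref{lem:shift} with $\rho=\rho_R^{\pm1}$. Each load changes by a factor
$1\pm\theta$. By~\eqref{eq:U}, the cost grows by at most a factor $1+O(\theta)$ plus
$O(\theta)U$. Lemma~\ref{lem:key} passes between $\hP$ and $S'$ without changing the
group loads.

Combining the two steps, any assignment $\sigma$ of one of $P_s,S'$ yields an
assignment $\sigma'$ of the other, with group loads within $e^{\pm\eta}$ and
\[
\cost(\sigma',C)\le(1+O(c\eps))\cost(\sigma,C)+O(c\eps)U .
\]
One of $\sigma,\sigma'$ is an assignment of $P_s$, so by~\eqref{eq:U} its cost is
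$\Omega(U)$. For small $c$ we conclude that $\cost(\sigma',C)\le e^\eps\cost(\sigma,C)$.

In case (ii), Lemma~\ref{lem:shift} changes type loads by the integers
$\pm\big(w_S(R\cap S')-w_P(R\cap P_s)\big)$, and Lemma~\ref{lem:key} does not change
them. So if $\sigma$ is integer-valued, $\sigma'$ has integer type loads. We may then
replace $\sigma'$ by an integer-valued optimum with the same type loads.
\end{proof}

\begin{corollary}\label{cor:offline}
Every set of $m$ points has an $(\eps,0)$-coreset of size
$\tO(kL+\sT(\min\{\ell,L\}))$, computable in randomized polynomial time.
\end{corollary}

\begin{proof}
Drop the first condition in~\eqref{eq:block} and consider only $s=n$. There are now
$\tO(kL+T)$ blocks. None of them is cut, so $\hP=P$, and Lemma~\ref{lem:key} applies.
(Its proof uses the first condition only through $|\rho_R-1|\le1/4$.)
\end{proof}

\section{Streaming Algorithms}

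\begin{theorem}\label{thm:window}
Coresets of both kinds in Lemma~\ref{lem:online} can be maintained for the sliding
window, with polynomial update time and within the size bounds stated there. At any
given time the output is correct with probability $1-\delta$.
\end{theorem}

\begin{proof}
We use merge-and-reduce, as in~\cite{BDM+20,WZZ23,CJYZZ25}. Let $J\ge1$ be minimal
with $2^J\ge m$. Consider the aligned dyadic time intervals of length at most $2^J$.
An interval of length one is its own summary. When a longer interval is completed, we
compute its summary by running \textsc{Reduce} on the union of the summaries of its
two halves, with parameters $\eps/J$, $\eta/J$ and $\delta/2^{J+1}$. We keep the
summary of the latest completed interval of length $2^J$, and the summaries of the at
most $J$ maximal dyadic intervals that follow it. These intervals cover the window.

The stored summaries depend on at most $2^{J+1}$ calls, so all of these succeed with
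probability $1-\delta$. By induction and composition, the summary of an interval of
length $2^j$ is then an online $(j\eps/J,j\eta/J)$-coreset of that interval. Hence the
stored points that have not expired form an $(\eps,\eta)$-coreset of the window. The
argument for integral coresets is the same.
\end{proof}

The first kind of coreset gives Theorem~\ref{thm:coreset}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Maintain an integral $(\eps/6,\eta/8)$-coreset $S$. By exhaustive search, find centers
$C$ and an integer-valued $(e^{-\eta/4}\alpha,e^{\eta/4}\beta)$-fair assignment of $S$
whose cost is within $e^{\eps/6}$ of the best possible. Output $C$.

An optimal $(\alpha,\beta)$-fair partition of the window transfers to a candidate in
this search, at a loss of $e^{\eps/6}$. The assignment that we find transfers back to a
partition of the window, at the same loss. This partition is
$(e^{-\eta/2}\alpha,e^{\eta/2}\beta)$-fair, and its cost is at most
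$e^{\eps/2}\le1+\eps$ times the fair optimum.
\end{proof}

The same argument, applied to Theorem~\ref{thm:coreset}, gives centers that admit a
relaxed fair \emph{fractional} assignment of nearly optimal cost. The rounding of Bera
et al.~\cite{BCFN19} turns this into a partition that costs no more and has additive
violation $4g+3$, where $g$ is the largest number of groups containing one point. So
the extra factor $k$ in Theorems~\ref{thm:lb} and~\ref{thm:main} is the price of
forbidding such an additive violation.

\appendix

\section{Lower Bounds}\label{app:lb}

In \emph{Augmented Index}, Alice has $x\in\{0,1\}^N$, and Bob has an index $i$ together
with $x_{i+1},\dots,x_N$. Any one-way protocol from which Bob learns $x_i$ with
probability $2/3$ sends $\Omega(N)$ bits~\cite{MNSW98,BJKK04}. As in~\cite{CJYZZ25},
Alice inserts one point per bit and sends the memory of the algorithm. Bob extends the
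stream until the $i$-th point is the oldest one in the window. He then knows the whole
window except for that point. A point in no group is called \emph{blank}.

\subsection{Proof of Theorem~\ref{thm:lb}}

\textbf{The constraints.}
Let $K$ be the power of two with $1/(200\eta)<K\le1/(100\eta)$, and put
$\theta=1/(100K)\ge\eta$. Let $M$ be a large integer, fixed below. Every group has one
of two forms:
\begin{itemize}[nosep]
\item a \emph{target} $b\in\{1,K\}$, meaning $\alpha_j=(1-\theta)b/M$ and $\beta_j=(1+\theta)b/M$;
\item a \emph{cap} $b\in\{\frac12,K+\frac12\}$, meaning $\alpha_j=0$ and $\beta_j=(1+\theta)b/M$.
\end{itemize}
One group has target $1$. Its members are called \emph{anchors} and lie in no other group.

A \emph{$q$-unit} is a set of $qM(1\pm\theta/2)$ points with exactly $qb$ members in
each group with target $b$, and at most $qb$ members in each group with cap $b$. Every
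$q$-unit is fair. In the other direction we have the following.
\begin{quote}
$(\ast)$ A $((1-\eta)\alpha,(1+\eta)\beta)$-fair cluster of size between $0.8M$ and
$1.2M$ has exactly $b$ members in each group with target $b$, and at most
$\lfloor b\rfloor$ members in each group with cap $b$.
\end{quote}
Indeed, its number of anchors is positive and less than two. So it has one anchor, and
its size lies between $M(1+\theta)^{-2}$ and $M(1-\theta)^{-2}$. Each count is then at
most $b(1+5\theta)$, and for a target at least $b(1-5\theta)$. Finally, $5\theta b<1/2$.

We give two systems of groups. Each comes with a set $\calT$ of \emph{test types} and
with lists $D_1$ and $D_2$ of points such that $D_q$ and $qM$ blanks form a $q$-unit.

\emph{System I (disjoint groups).} Besides the anchors there are $\min\{\ell,L\}-2$
disjoint groups with cap $K+\frac12$. These are the test types. The list $D_q$ consists
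of $q$ anchors.

\emph{System II (overlapping groups).} We use this when $L>2\ell$, since otherwise
System I already gives $|\calT|=\Omega(L)$. Let $\nu=\lfloor\log_2L\rfloor-1$ and
$I=\log_2K+2$. There are $\nu$ \emph{code groups}, two groups $G_A$ and $G_B$, and groups
$G_i^+$ and $G_i^-$ for $i\in[I]$, all with target $K$. One more group $G_0$ has cap
$\frac12$. The types are as follows.
\begin{itemize}[nosep]
\item For $t\in\{0,1\}^\nu$, type $A_t$ lies in $G_A$ and in the code groups $j$ with
$t_j=1$. Type $B_t$ lies in $G_B$ and in the code groups $j$ with $t_j=0$.
\item There are types $Y_0,\dots,Y_I$ and $F_1,\dots,F_I$, with
\[
G_0=\{Y_0\},\qquad G_i^+=\{Y_i,F_i\},\qquad G_i^-=\{Y_0,\dots,Y_{i-1},F_i\}.
\]
The type $Y_I$ also lies in $G_B$.
\end{itemize}
The test types are the $A_t$ with $t\ne\mathbf 1$. The list $D_1$ depends on the test
type $A_t$ that Bob is asked about. It has one anchor and $K$ copies each of
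$A_t,B_t,F_1,\dots,F_I$. The list $D_2$ has two anchors, $2K$ copies of $A_{\mathbf1}$,
one $Y_0$, and, for each $i\in[I]$, $2^{i-1}$ copies of $Y_i$ and $2K-2^{i-1}$ copies of
$F_i$. Since $2^{I-1}=2K$, both lists have the required counts.

Only one type $B_t$ will occur in a stream. So we use $\nu+2I+4$ groups and $2^\nu+2I+4$
types. As $2I+4\le2\log_2(1/\eta)\le\ell<L/2$, these are at most $\ell$ and $L$, and
$|\calT|=\Omega(L)$. The purpose of the system is the following.
\begin{quote}
$(\ast\ast)$ If $B_t$ is the only $B$-type available, a cluster as in $(\ast)$ contains
$K$ points of type $A_t$.
\end{quote}
To see this, note that the cluster has no $Y_0$. Comparing $G_i^+$ with $G_i^-$ shows by
induction that it has no $Y_i$. Its $K$ members of $G_B$ therefore have type $B_t$. These
fill the code groups with $t_j=0$ and miss the code groups with $t_j=1$. So all $K$ members
of $G_A$ have type $A_t$.

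\textbf{The stream.}
Let $u=\lfloor k/2\rfloor$, $v=k-u$ and $a=\lceil50z\rceil$. There are $u$ far-apart
locations on the line, called \emph{stores}. Alice has $K(v-1)$ bits for each store and each
test type, so $N=\Omega(k^2|\calT|/\eta)$. For each bit she inserts one point at its store.
The point has the bit's test type if the bit is $1$, and is blank otherwise.

A \emph{ballast} consists of $s$ copies of $D_2$ and $2sM$ blanks, for a large $s$. It stays
fair when up to $\theta s/10$ arbitrary points are added or removed. Suppose that Bob's bit
belongs to store $o$ and test type $\tau$. He inserts the following.
\begin{itemize}[leftmargin=*]
\item At each store other than $o$, a ballast.
\item At each of two \emph{reference sites}, $M$ blanks and $D_1$. These sites are at distance
$a-1$ from each other and far from everything else.
\item Points at the $v$ \emph{main sites} $o,o+a,\dots,o+(v-1)a$.

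In System I, each main site gets $M$ blanks and $D_1$. Bob also adds points of type $\tau$ at
$o$, so that the window has $Kv+x_i$ of them there. The instance is \emph{hard} if $x_i=1$.

In System II, site $o$ gets a ballast. Each other main site gets $M$ blanks and $D_1$ without
its points of type $\tau$. Bob also adds points of type $\tau$ at $o$, so that the window has
$K(v-1)-1+x_i$ of them there. The instance is \emph{hard} if $x_i=0$.
\item At one store other than $o$, enough further copies of the $2$-unit, and then fewer than
$3M$ blanks, to make Alice's $i$-th point the oldest in the window.
\end{itemize}
An instance that is not hard is \emph{easy}. The window has $u+1$ \emph{components}: the main
sites, the reference sites, and each of the other stores.

Let $N'=\poly(kL/\eta)$ bound the total number of Alice's points, Bob's additions of type
$\tau$, the points in the copies of $D_1$, and one copy of $D_2$. Put
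\[
E=2M(a/2)^z,\qquad E'=2M((a-1)/2)^z,\qquad\text{so that}\quad 0.98E\le E'\le0.981E .
\]
Choose $M$ with $M\ge10N'/\theta$ and $N'(va)^z\le E/1000$. Choose $s$ with
$\theta s/10\ge N'+3M$. Place the components at pairwise distance at least $\Lambda$, where
$(\Lambda/3)^z>2E$. All these numbers are polynomial in $kL/\eta$, and $\alpha,\beta$ do not
depend on Bob's input.

\textbf{The fair optimum.}
In both cases each store other than $o$ forms one cluster of cost zero.

In the easy case, put one center at each main site and one midway between the reference sites.
In System I, distribute the test points at $o$ so that each main site gets at most $K$ of each
type. In System II, send $K$ points of type $\tau$ from $o$ to each other main site. Every
cluster is a unit or a slightly altered ballast, and the cost is at most $E'+E/1000\le0.982E$.

In the hard case, put one center at each reference site, one midway between the last two main
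sites, and one at each remaining main site. The merged cluster is made a $2$-unit. In System I
it can take $2K+1$ points of type $\tau$, so all test points fit. In System II it gives its
non-blank points to the ballast at $o$ and takes one copy of $D_2$ from there. There are then
enough points of type $\tau$ for the other main sites. The cost is at most $1.001E$.

\textbf{Decoding.}
Let $C$ be a $(1/100,\eta)$-solution, and fix a partition that certifies this. Its cost is below
$2E$, so every point is within $\Lambda/3$ of its center. Hence each center serves at most one
component. Let $j\ge1$ be the number of centers within $\Lambda/3$ of the reference sites. At
most $v+1-j$ centers serve the main sites. We claim that $j=1$ exactly in the easy case, so that
Bob can read $x_i$ off $C$.

Suppose that the instance is easy and $j\ge2$. Then two main sites have the same nearest center.
Each has at least $M$ points, so the cost is at least $E>1.01\cdot0.982E$. This is a contradiction.

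Suppose that the instance is hard and $j=1$. The reference sites cost at least $E'\ge0.98E$, so
the main sites cost at most $(1.01\cdot1.001-0.98)E<\frac{M}{10}(a/2)^z$. Thus fewer than $M/10$
of their points are at distance $a/2$ or more from their centers. It follows that each main site
has a center at distance less than $a/2$, and that these $v$ centers are the only ones serving the
main sites. At each main site without a ballast, the cluster of that center has size between $0.8M$
and $1.2M$. In System I, $(\ast)$ shows that the $v$ clusters hold at most $Kv$ points of type
$\tau$, but there are $Kv+1$. In System II, $(\ast\ast)$ shows that $v-1$ clusters need $K(v-1)$
points of type $\tau$, but there is one fewer. Both are contradictions.

So the algorithm solves Augmented Index and uses $\Omega(k^2|\calT|/\eta)$ bits. \qed

\subsection{Proof of Theorem~\ref{thm:lbcoreset}}

\begin{proof}[Proof of (a)]
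Take $k-1$ locations, and $L-1$ test types that are subsets of $[\ell]$ of size
$\lfloor\ell/2\rfloor$. Alice has $K=\lfloor1/(4\eta)\rfloor$ bits for each location and test type,
and encodes them as above. Bob appends only blanks. Let his bit belong to location $o$ and type
$\tau$. Let $n_\tau\le K$ and $n'_\tau$ be the weights of type $\tau$ at $o$ in the window and in
the coreset.

Place one center at each location and a second center at $o$. In either set, send the points of
type $\tau$ at $o$ to this second center, and send all other points to the first center at their
own location. This costs zero, so the corresponding assignment of the other set also costs zero.
Loads that are zero stay zero, so the second center receives only points at $o$ whose type is a
subset of $\tau$. Such points are blank or have type $\tau$. Looking at the load of a group in
$\tau$, in both directions, gives $e^{-\eta}n_\tau\le n'_\tau\le e^{\eta}n_\tau$. Hence
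$|n'_\tau-n_\tau|<1/2$. Bob recovers $n_\tau$, and from it his bit.
\end{proof}

\begin{proof}[Proof of (b)]
In both cases below, the input consists of very distant copies of a set of $N$ locations, with one
point of every group at each location. A \emph{pair} is a copy together with a group. Let $n_0$ be
the number of pairs, and let $S$ be an $(\eps,\eps)$-coreset. We show that $|S|\ge n_0N/4$. The
coordinates can be scaled and shifted to lie on the grid.

\emph{Case $z\ge2$.} We force an omitted point to be the cheapest one for a distant center, as
in~\cite{PSS26}. Let $\lambda=c/\eps$ for a small constant $c$, and let $N=\lfloor\lambda^z\rfloor$.
Take $\lfloor k/2\rfloor$ copies of $N$ unit vectors with pairwise inner products at most $1/2$. Such
vectors exist in $\{\pm D^{-1/2}\}^D$ with $D=O(\log N)$.

Suppose that $S$ omits more than half of the points. In each copy choose a location $x$ at which the
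most groups are omitted. Then at least $n_0/2$ pairs are omitted at the chosen locations. Put centers
at the origin of each copy and at $\lambda x$. Let $\sigma$ send the points at $x$ to $\lambda x$ and
the others to the origin. Its cost is $n_0(N-1+(\lambda-1)^z)\le2n_0\lambda^z$.

Every point is at distance at least $1$ from each origin and at least $\lambda-1$ from $\lambda x$.
Points not located at $x$ are at distance at least $\lambda-\frac12$ from $\lambda x$. So every
assignment of $S$ with loads within $e^{\pm\eps}$ of those of $\sigma$ costs at least
\[
e^{-\eps}\Big(\cost(\sigma,C)+\frac{n_0}{2}\big((\lambda-\tfrac12)^z-(\lambda-1)^z\big)\Big)
\ge e^{-\eps}\big(1+\Omega(1/\lambda)\big)\cost(\sigma,C).
\]
For small $c$ this exceeds $e^\eps\cost(\sigma,C)$, a contradiction.

\emph{Case $z<2$.} Let $N=2^b-1$ and $D=2b$. Take $\lfloor k/(D+1)\rfloor$ copies of
$\{(\zeta,\zeta^3):\zeta\in\mathbb F_{2^b}\setminus\{0\}\}$, viewed as a subset of $\{0,1\}^D$. Any
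four of these vectors are linearly independent over $\mathbb F_2$. So for uniform $a\in\{0,1\}^D$ the
signs $\chi_a(x)=(-1)^{\ip ax}$ are uniform and four-wise independent~\cite{ABI86}.

For a pair $g$, let $v_g(x)$ be the weight of its point at $x$ in $S$, minus one. If $|S|<n_0N/4$,
then $\|v_g\|_2^2\ge N/2$ for at least half of the pairs. For $Z=\ip{v_g}{\chi_a}$ we have
$\E Z^2=\|v_g\|_2^2$ and $\E Z^4\le3\|v_g\|_2^4$. H\"older's inequality gives
$\E|Z|\ge\|v_g\|_2/\sqrt3$, as in~\cite{Ber97}. Hence we can choose one $a$ for each copy so that
\begin{equation}\label{eq:parity}
\sum_g|\ip{v_g}{\chi_a}|=\Omega(n_0\sqrt N).
\end{equation}

Let $|a|$ be the Hamming weight of $a$. In each copy put centers $c_j=ja/|a|$ for $0\le j\le|a|$, or
only $c_0=0$ if $a=0$. For $a\ne0$,
\[
\|x-c_j\|^2=\|x\|^2-\frac{\ip ax^2}{|a|}+\frac{(j-\ip ax)^2}{|a|}\le D .
\]
So the center nearest to $x$ is $c_{\ip ax}$, and any other center costs at least $1/(2D^2)$ more.

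Let $\sigma_P$ and $\sigma_S$ be the nearest-center assignments of the input and of $S$. Let $\sigma'$
be the assignment of $S$ that Definition~\ref{def:coreset} provides for $\sigma_P$. The definition,
used in both directions, gives $\cost(\sigma',C)\le e^\eps\cost(\sigma_P,C)$ and
$\cost(\sigma_S,C)\ge e^{-\eps}\cost(\sigma_P,C)$. Since $\cost(\sigma_P,C)\le Dn_0N$, the assignment
$\sigma'$ sends weight only $O(\eps D^3n_0N)$ to centers that are not nearest. So the loads of
$\sigma_S$ and $\sigma_P$ differ by $O(\eps D^3n_0N)$ in total. But $\ip{v_g}{\chi_a}$ is the
alternating sum over $j$ of these differences for the pair $g$. With~\eqref{eq:parity} we get
$\sqrt N=O(\eps D^3N)$. This fails for a suitable $N=\Theta(\eps^{-2}\log^{-6}(1/\eps))$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

Let $P^+$ be the set of $p\in P_s$ with $r(p)>0$, so that $r(p)\ge1$ on $P^+$. A cell with $r=0$
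consists of points with one location and one type, and it has the same weight in $S'$ and $\hP$. So
we may assume that $P^+$ is nonempty. We write $w=w_P$, and $r$ for $r(p)$ when $p$ is clear.

Let $\xi=\eps_0/\polylog(d\Delta/\eps_0)$ be sufficiently small, and put $R_0=\Delta\sqrt d/\xi$. It
suffices to consider centers within distance $R_0$ of $p_1$. Indeed, replace a center $c$ outside this
ball by any point $c'$ on its boundary. For every $p$,
\[
\|p-c\|^z=(1\pm O(\xi))\big(\|p-c'\|^z+b\big),\qquad b=\|c-p_1\|^z-R_0^z\ge0 .
\]
The total weight sent to $c$ is determined by $\Gamma$, so the term $b$ adds the same nonnegative
amount to the costs of $S'$ and $\hP$.

For centers $C$ in the ball, prices $y\in(\R^h)^k$ and a scale $\lambda\in[1,2]$, define
\[
f_\lambda(p)=\min_i\big(\lambda\|p-c_i\|^z-\ip{y_i}{\phi(p)}\big),
\]
and let $i_\lambda(p)$ be a minimizing index. For $X\in\{S',\hP\}$ put
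\[
\Phi_X(\lambda)=\sum_i\ip{y_i}{\Gamma_i}+\sum_{p\in X}w_X(p)f_\lambda(p),\qquad
V_X(\lambda)=\sum_{p\in X\cap P^+}w_X(p)\|p-c_{i_\lambda(p)}\|^z .
\]
The main work is to show that the two dual objectives are close.

\begin{lemma}\label{lem:dev}
For a suitable $T=\tO(\sT(h))$ and $\xi_1=O(\xi\log(1/\xi))$, with probability at least
$1-\delta/n$ we have, for all such $C$, $y$ and $\lambda$,
\[
|\Phi_{S'}(\lambda)-\Phi_{\hP}(\lambda)|\le\xi_1\big(U+V_{S'}(\lambda)+V_{\hP}(\lambda)\big).
\]
\end{lemma}

For a general $y$, the right side can be much larger than the optimal cost. We pay for it by raising
$\lambda$ slightly.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Evaluating $f_\lambda(p)$ at the index $i_{\lambda'}(p)$ shows that, for either set $X$,
\begin{equation}\label{eq:gain}
\Phi_X(\lambda')-\Phi_X(\lambda)\ge(\lambda'-\lambda)V_X(\lambda')\ge0\qquad(\lambda'\ge\lambda).
\end{equation}
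Fix $y$ and put $\lambda_e=1+2\xi_1e$. By~\eqref{eq:U} and $r\ge1$, the quantity $U+V_Y(\lambda)$
always lies between $U$ and $O(R_0^z)U$. So there is an integer $e$ with $1\le e\le O(\log R_0)$ and
\[
U+V_Y(\lambda_e)\le2\big(U+V_Y(\lambda_{e+1})\big).
\]
Using~\eqref{eq:gain}, Lemma~\ref{lem:dev}, the choice of $e$, and~\eqref{eq:gain} again,
\begin{align*}
\Phi_X(1)&\le\Phi_X(\lambda_e)-2\xi_1V_X(\lambda_e)
\le\Phi_Y(\lambda_e)+\xi_1\big(U+V_Y(\lambda_e)\big)\\
&\le\Phi_Y(\lambda_e)+2\xi_1\big(U+V_Y(\lambda_{e+1})\big)
\le\Phi_Y(\lambda_{e+1})+2\xi_1U .
\end{align*}
By~\eqref{eq:dual} with prices $y/\lambda$, we have $\Phi_Y(\lambda)\le\lambda\cost(Y,C,\Gamma)$.
Maximizing over $y$ gives
\[
\cost(X,C,\Gamma)\le\big(1+O(\xi_1\log R_0)\big)\cost(Y,C,\Gamma)+2\xi_1U,
\]
which suffices by the choice of $\xi$.
\end{proof}

\subsection{Two Tools}

The first tool is a net of centers. Its proof uses the standard sparse approximation of inner
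products; see for example~\cite{Zha02}. Call $\gamma$ \emph{fine} if $\gamma^{-2}\ge\min\{d,k\}$, and
\emph{coarse} otherwise.

\begin{lemma}\label{lem:net}
For $\xi/2\le\gamma\le1/2$ there is a set $\mathcal N_\gamma\subset\R^d$ with
$\log|\mathcal N_\gamma|=\tO(\gamma^{-2})$ and the following property. Every $c$ in the ball has some
$\tilde c\in\mathcal N_\gamma$ such that, for all $p\in P^+$,
\[
\big|\|p-\tilde c\|-\|p-c\|\big|\le
\begin{cases}\gamma\,(r(p)+\|p-c\|)&\text{if $\gamma$ is coarse},\\
\gamma\,r(p)&\text{if $\gamma$ is fine}.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $p^*$ be the point of $P^+$ nearest to $c$. If $\gamma$ is coarse, let $F=\{p^*\}$. If $\gamma$ is
fine, let $F=\R^d$ when $d\le k$, and otherwise let $F$ be the affine hull of $p^*$ and the $\tO(k)$
centers of all epochs. There are at most $n$ choices of $F$, and $\dim F=\tO(\gamma^{-2})$. Write
$x=x_F+x_\perp$, where $x_F$ is the orthogonal projection of $x$ onto $F$. For $p\in P^+$ we have
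$\|c_\perp\|\le\|c-p^*\|\le\|p-c\|$. Also $\|p_\perp\|\le2\|p-c\|$ in the coarse case and
$\|p_\perp\|\le r(p)$ in the fine case.

If $c_\perp=0$, put $c'=c$. Otherwise let $v=c_\perp/\|c_\perp\|$ and $\gamma'=\gamma/8$. Start with
$\bar v=0$. While some unit vector $a=\pm p_\perp/\|p_\perp\|$ has $\ip a{v-\bar v}>\gamma'$, add
$\gamma'a$ to $\bar v$. Each step lowers $\|v-\bar v\|^2$ by more than $\gamma'^2$, so there are at most
$(2n+1)^{64/\gamma^2}$ possible final vectors $\bar v$. For each of them, fix one unit vector $v'\perp F$
that produces it. For the $v'$ belonging to our $\bar v$, we have
$|\ip{p_\perp}{v-v'}|\le2\gamma'\|p_\perp\|$ for all $p$. Put $c'=c_F+\|c_\perp\|v'$. Then
\[
\big|\|p-c'\|^2-\|p-c\|^2\big|=2\|c_\perp\|\,|\ip{p_\perp}{v-v'}|\le\tfrac\gamma2\|p-c\|\,\|p_\perp\| ,
\]
so the two distances differ by at most $\frac\gamma2\|p_\perp\|$. Finally, round $c_F$ and $\|c_\perp\|$
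to fixed nets so that $c'$ moves by at most $\gamma/2\le\gamma r(p)/2$. This leaves
$(R_0/\gamma)^{O(\dim F+1)}$ choices for them.
\end{proof}

The second tool is an exponential inequality in the style of Catoni~\cite{Cat12}. Let
$\omega(a)=\min\{a^2,|a|\}$.

\begin{lemma}\label{lem:exp}
Let $A_1,A_2,\dots$ be finitely many independent bounded random variables. With probability at least
$1-2e^{-H}$,
\[
\Big|\sum_j(A_j-\E A_j)\Big|\le H+\sum_j\big(\omega(A_j)+\E\,\omega(A_j)\big).
\]
\end{lemma}

\begin{proof}
We have $e^{a-\omega(a)}\le1+a+\omega(a)$ for all real $a$, as one checks separately for $|a|\le1$, $a>1$
and $a<-1$. Hence $\E\,e^{A_j-\omega(A_j)}\le e^{\E A_j+\E\omega(A_j)}$. Multiply over $j$ and apply
Markov's inequality. Then do the same for $-A_j$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:dev}}

\textbf{Centering.}
For a function $g$ on $P^+$, let $g^\circ(p)$ be $g(p)$ minus the $w$-weighted mean of $g$ over the points
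of $P^+$ in the cell of $p$. Set $g^\circ=0$ on $P\setminus P^+$. For a function $u$ on $P$ that vanishes
outside $P^+$, define
\[
Z(u)=\sum_B\Big(w(B)u(\pi_B)-\sum_{p\in B}w(p)u(p)\Big).
\]
This is a sum of independent terms of mean zero. Only blocks that meet $P^+$ and have more than one point
contribute. Write $f=f_\lambda$ and $V=U+V_{S'}(\lambda)+V_{\hP}(\lambda)$. In each cell, $S'$ and $\hP$ have
the same total weight, and the weights of $\hP$ are proportional to $w$. Therefore
\[
\Phi_{S'}(\lambda)-\Phi_{\hP}(\lambda)=Z(f^\circ).
\]

For $p\in P^+$ put $x(p,c)=1+\|p-c\|/r(p)$ and $x(p)=x(p,c_{i_\lambda(p)})$. Let $t(p)$ be $x(p)^z$ plus the
mean of $x^z$ over the cell of $p$, taken as above. Since $|\rho_R-1|\le1/4$, \eqref{eq:U} gives
\begin{equation}\label{eq:tsum}
\sum_{p\in S'\cap P^+}w_S(p)r^zt(p)+\sum_{p\in P^+}w(p)r^zt(p)=O(V).
\end{equation}

\textbf{Approximations of $f$.}
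Let $\gamma_j=2^{-j}$, and let $J$ be the first index with $\gamma_J\le\xi$. For $1\le j\le J$, let
$\tilde c\in\mathcal N_{\gamma_j}$ be the approximation of $c$ from Lemma~\ref{lem:net}. Let $\zeta=z$ if
$\gamma_j$ is coarse and $\zeta=z-1$ if it is fine. Then $x(p,\tilde c)/x(p,c)\in[\frac12,\frac32]$, and
$\|p-\tilde c\|^z$ differs from $\|p-c\|^z$ by $O(\gamma_jr^zx(p,c)^\zeta)$. For a large constant $c_0$, define
\[
\kappa_j(p,c)=\|p-\tilde c\|^z+c_0\gamma_jr^zx(p,\tilde c)^\zeta .
\]
This depends on $c$ only through $\tilde c$, and it overestimates the true cost by a controlled amount:
\begin{equation}\label{eq:sandwich}
\gamma_jr^zx(p,c)^\zeta\le\kappa_j(p,c)-\|p-c\|^z\le O\big(\gamma_jr^zx(p,c)^\zeta\big).
\end{equation}
Let $g_j(p)=\min_i(\lambda\kappa_j(p,c_i)-\ip{y_i}{\phi(p)})$ for $j\ge1$, and let $g_0=0$. For $t\ge1$ define
\[
\mu_j(t)=\begin{cases}\min\{t^{1-1/z},\gamma_jt\}&\text{if $\gamma_j$ is coarse},\\
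\gamma_jt^{1-1/z}&\text{if $\gamma_j$ is fine}.\end{cases}
\]
These functions are concave and nondecreasing in $t$, and nonincreasing in $j$. Note that
$\mu_0(t)=t^{1-1/z}$. We claim that
\begin{equation}\label{eq:osc}
|(g_j-f)^\circ(p)|=O\big(r^z\mu_j(t(p))\big)\qquad(0\le j\le J).
\end{equation}
By concavity, it suffices to show that the values of $g_j-f$ at two points $p,p'$ of one cell differ by
$O(r^z\mu_j(x(p)^z+x(p')^z))$.

The two points have the same type, and $\|p-p'\|\le2r$. Evaluating $f(p')$ at the index $i_\lambda(p)$ gives
$f(p')-f(p)\le O(r^zx(p)^{z-1})$, and symmetrically. This settles $j=0$. For $j\ge1$, \eqref{eq:sandwich} gives
\begin{equation}\label{eq:pointwise}
0\le g_j(p)-f(p)\le O\big(\gamma_jr^zx(p)^\zeta\big),
\end{equation}
which settles the fine case and gives the bound $\gamma_jt$ in the coarse case.

For the other bound in the coarse case, let $i$ attain the minimum in $g_j(p)$. The left inequality
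in~\eqref{eq:sandwich} gives $g_j(p)-f(p)\ge\gamma_jr^zx(p,c_i)^z$. Comparing with~\eqref{eq:pointwise}, we get
$x(p,c_i)=O(x(p))$. Hence
\[
g_j(p')-g_j(p)\le\lambda\big(\kappa_j(p',c_i)-\kappa_j(p,c_i)\big)=O\big(r^zx(p)^{z-1}\big),
\]
and symmetrically. Together with the same bound for $f$, this proves~\eqref{eq:osc}.

Now put $u_j=(g_j-g_{j-1})^\circ$, so that
\[
f^\circ=\sum_{j=1}^Ju_j+(f-g_J)^\circ,\qquad|u_j(p)|=O\big(r^z\mu_{j-1}(t(p))\big).
\]
Since $\mu_J(t)\le\xi t$, \eqref{eq:osc} and~\eqref{eq:tsum} give $|Z((f-g_J)^\circ)|=O(\xi V)$. It remains to
show that $|Z(u_j)|=O(\xi V)$ for each $j$.

\textbf{Counting the increments.}
Fix $j$, and fix the at most $2k$ net points used in $g_j$ and $g_{j-1}$. The minimizing indices in these two
functions, at all points of $P^+$, are determined by the signs of at most $2nk^2$ linear forms in
$(\lambda,y)\in\R^{kh+1}$. There are at most $(4nk^2+1)^{kh+1}$ sign patterns. On each pattern, $u_j$ is a linear
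function of $(\lambda,y)$. This is the only place where the features enter the count, and they enter through $h$
rather than through the number of types.

So all possible $u_j$ lie in a union of $\exp(\tO(k\gamma_j^{-2}+kh))$ subspaces of dimension at most $kh+1$. They
have size $O(R_0^z)$ in the norm $\max_p|u(p)|/r(p)^z$. Hence they have a $\xi$-net $\mathcal U_j$ in this norm,
made of functions that vanish outside $P^+$, with
\[
H_j:=\log\big(2Jn|\mathcal U_j|/\delta\big)=\tO\big(k(h+\gamma_j^{-2})\big).
\]
The net does not depend on the sample. If $\tilde u\in\mathcal U_j$ approximates $u_j$, then
$|Z(u_j-\tilde u)|=O(\xi U)$. Also $|\tilde u(p)|=O(r^z\mu_{j-1}(t(p)))$, because $\mu_{j-1}\ge\gamma_{j-1}>\xi$.

\textbf{Concentration.}
Define
\[
\psi_j=\max_{1\le t\le\xi^{-z}}\frac{\mu_{j-1}(t)^2}{t},\qquad\vartheta_j=\frac{\xi T}{\psi_jU}.
\]
Apply Lemma~\ref{lem:exp} with $H=H_j$ to the variables $A_B=\vartheta_jw(B)\tilde u(\pi_B)$ of the contributing
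blocks, for every $j$ and every $\tilde u\in\mathcal U_j$. All these inequalities hold with probability at least
$1-\delta/n$.

Take the $\tilde u$ that approximates $u_j$, a contributing block $B$, and a point $p\in B\cap P^+$. Write
$\mu=\mu_{j-1}(t(p))$. By~\eqref{eq:U}, $\vartheta_jw(B)r^z\le\xi/\psi_j$, and so
\[
\frac{\omega\big(\vartheta_jw(B)\tilde u(p)\big)}{\vartheta_j}
\le O\big(w(B)r^z\big)\min\Big\{\frac{\xi\mu^2}{\psi_j},\ \mu\Big\}
\le O\big(\xi\,w(B)r^zt(p)\big).
\]
In the last step we use the first term of the minimum when $t(p)\le\xi^{-z}$. Otherwise we use
$\mu\le t(p)^{1-1/z}\le\xi t(p)$. Summing over the blocks and applying~\eqref{eq:tsum}, we obtain
\[
|Z(\tilde u)|\le\frac{H_j\psi_j}{\xi T}\,U+O(\xi V).
\]
This is $O(\xi V)$ provided that $T\ge H_j\psi_j/\xi^2$.

\textbf{The value of $T$.}
Write $\gamma=\gamma_{j-1}$ and $t=x^z$ with $1\le x\le1/\xi$. Let $d_*=\min\{d,k,\xi^{-2}\}$.
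\begin{itemize}[leftmargin=*]
\item If $\gamma$ is coarse, then $\gamma^{-2}\le d_*$ and $\mu_{j-1}(t)^2/t=\min\{x^{z-2},\gamma^2x^z\}$. For
$z\le2$ this is at most $\gamma^{2-z}$, so $H_j\psi_j=\tO(k(h+d_*^{z/2}))$. For $z\ge2$ it is at most $\xi^{2-z}$,
so $H_j\psi_j=\tO(k\xi^{2-z}(h+d_*))$.
\item If $\gamma$ is fine, then $\mu_{j-1}(t)^2/t=\gamma^2x^{z-2}$, so $H_j\psi_j=\tO(kh\max\{1,\xi^{2-z}\})$.
\end{itemize}
In every case $H_j\psi_j/\xi^2=\tO(\sT(h))$. Summing over the $J=O(\log(1/\xi))$ levels gives
$|Z(f^\circ)|=O(\xi\log(1/\xi))\,V$, as claimed. \qed

\end{document}
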